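\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Hpp}{H^{\pm\pm}}
\newcommand{\HppL}{H_L^{\pm\pm}}
\newcommand{\HppR}{H_R^{\pm\pm}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pt}{P_4^{\rm tight}}

\begin{document}

\title{Analytic bounds on the signal efficiencies and the four-lepton
mass limit of the ATLAS doubly charged Higgs search at
$\sqrt{s}=13$\,TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The auxiliary cutflow of the ATLAS Run~2 search for doubly charged
Higgs bosons [Eur.\ Phys.\ J.\ C \textbf{83} (2023) 605] implies a
four-lepton efficiency of $0.45$. Ghosh, Nayak and Sahoo showed that
the equal branching ratios assumed in the search allow at most $0.29$.
We lower this ceiling, at a mass of $1.1$~TeV, to $0.23$ for any
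production mechanism and to $0.22$ for Drell--Yan production. We extend
it to arbitrary leptonic branching ratios and to sums that include the
two- and three-lepton regions. We then show that the problem is not
confined to the cutflow. The published four-lepton limit of $1050$~GeV
requires an efficiency above $0.48$ in an exact $CL_s$ test, whereas a
perfect detector reaches $0.41$. With the ATLAS lepton efficiencies,
no background level and no observed count can give a four-lepton limit
above $930$~GeV. In the Zee--Babu model the corresponding value is
$770$~GeV, against the published $880$~GeV. If the cutflow is any
weighted average of the two ATLAS signal samples, the sample without
$\tau$ leptons has weight at least $0.73$ instead of $1/4$, and the
observed four-lepton limit in the left-right symmetric model lies
between $810$ and $930$~GeV.
\end{abstract}

\maketitle

\section{Introduction}
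\label{sec:intro}

Doubly charged scalars accompany several mechanisms for neutrino mass.
The type-II seesaw~\cite{typeII} contains an $SU(2)_L$-triplet state
$\HppL$, and left-right symmetric models (LRSMs)~\cite{LRSM} add a
second state, $\HppR$. The singlet of the Zee--Babu model~\cite{ZB} has
the gauge couplings of $\HppR$. All of them are pair produced at the
LHC by the Drell--Yan process and can decay to same-sign leptons.

With $36.1$~fb$^{-1}$ at $13$~TeV, and for decays to electrons and
muons only, ATLAS obtained limits of up to $870$~GeV on $\HppL$ and
$760$~GeV on $\HppR$~\cite{ATLAS36}. Its $139$~fb$^{-1}$
search~\cite{ATLAS} uses signal regions with two, three and four light
leptons (SR2L, SR3L, SR4L) and the benchmark
\begin{equation}
 \Br_{ee}=\Br_{e\mu}=\Br_{\mu\mu}=\Br_{e\tau}=\Br_{\mu\tau}
 =\Br_{\tau\tau}=\tfrac16 .
 \label{eq:br}
\end{equation}
The strongest single channel is SR4L. It gives observed limits of
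$1050$~GeV in the LRSM, where both states contribute, and $880$~GeV in
the Zee--Babu model. Combining the channels raises these to $1080$ and
$900$~GeV.

Ghosh, Nayak and Sahoo~\cite{GNS} noticed that Eq.~\eqref{eq:br} gives
four light leptons in only $41\%$ of events, or $29\%$ after lepton
identification, while the auxiliary cutflow~\cite{aux} keeps about
$45\%$. They suggested a normalisation problem, and with a fast
simulation they revised the combined expected limits to about $950$ and
$770$~GeV. Ghosh, Sahoo and Taufik~\cite{GST} have extended that
simulation to the flavour patterns of the type-II seesaw, to associated
production and to CMS data. Another recent recast normalises its limits
to those of ATLAS~\cite{Englert}.

The analytic argument of Ref.~\cite{GNS} leaves three gaps. Its ceiling
uses no kinematics and lies far above the simulated efficiency of
$0.17$. It does not cover SR2L or SR3L, which receive events with lost
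leptons. Finally, it tests an auxiliary table, so that the conclusions
about mass limits rest on the fast simulation.

We address these points analytically, keeping the decomposition into
two decay ``arms'' used in Ref.~\cite{GNS}. The main new ingredient is
an inequality for the lepton transverse momentum that holds for every
momentum of the parent scalar. We supplement it with an identity that
gives the transverse momentum spectrum of the scalar in terms of the
total cross section. The resulting ceilings, together with the familiar
three-event floor of the $CL_s$ method~\cite{Zech,Read}, constrain the
mass limit directly. We generate no events, and we do not refit the
combination of the three regions. Cutflow entries are taken as
reproduced in Table~II of Ref.~\cite{GNS}.

Section~\ref{sec:bounds} derives the ceilings that are independent of
the production mechanism. Section~\ref{sec:DY} sharpens the four-lepton
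ceiling for Drell--Yan production and constrains the composition of the
ATLAS sample. The mass limits follow in Sec.~\ref{sec:limits}, and we
conclude in Sec.~\ref{sec:concl}.

\section{Theoretical constraints on the signal efficiencies}
\label{sec:bounds}

Let $m$ be the scalar mass. We write $P_2$, $P_3$ and $P_4$ for the
fractions of produced pairs that enter SR2L, SR3L and SR4L, and
$\Pt\ge P_4$ for the fraction with four tight leptons. We use the
narrow-width approximation and neglect lepton masses. At fixed scalar
momenta the two decays are then independent and isotropic.

\subsection{Lepton efficiencies}

ATLAS selects leptons with $p_T>40$~GeV. Muons below $300$~GeV must
pass the Medium working point, and those above must pass the High-$p_T$
working point~\cite{ATLAS}. The efficiency of the latter is about
$80\%$ at $100$~GeV and falls to $76\%$ at $500$~GeV and $72\%$ at
$1$~TeV (Sec.~5.1.3 of Ref.~\cite{muon}). This requirement is absent
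from the ceiling of Ref.~\cite{GNS}.

We define a reference detector with full angular coverage. It keeps
each light lepton above $40$~GeV independently, with probability
\begin{equation}
 \epsilon_e=0.88,\qquad \epsilon_M=0.95,\qquad \epsilon_H=0.80
 \label{eq:eff}
\end{equation}
for electrons, muons below $300$~GeV and muons above $300$~GeV,
respectively. The first two values are those of Ref.~\cite{GNS}.

Our assumption about ATLAS is that its selected leptons are a subset of
those kept by this detector. Acceptance, isolation and trigger
requirements may remove further leptons or events in any correlated
way. As in Ref.~\cite{GNS}, the inputs are averages over
pseudorapidity. We neglect migration across the $p_T$ thresholds caused
by resolution or photon radiation. Misidentification and larger
efficiencies are treated in Sec.~\ref{sec:fake}.

\subsection{Fraction of leptons below a threshold}

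To make use of $\epsilon_H$ we must limit the fraction of muons below
$300$~GeV. Let $k$ be the transverse momentum of a given lepton from
$\Hpp\to\ell^\pm\ell'^\pm$, and let $z=2k_0/m<1$. We show that, for
every momentum of the scalar,
\begin{equation}
 \Pr(k<k_0)\le F(z)\equiv\frac{2z}{\pi}
 \arctan\sqrt{\frac{2z^2}{1-z^2}} .
 \label{eq:F}
\end{equation}

Boosts along the beam leave $k$ unchanged, so we may take the scalar to
move along the $x$ axis with momentum $am$, $a\ge0$. Put
$\gamma=\sqrt{1+a^2}$. In the rest frame, write the transverse
components of the lepton direction as $n_y=v$ and $n_x=-\rho\cos\chi$,
where $\rho=\sqrt{1-v^2}$. By isotropy, $v\in[-1,1]$ and
$\chi\in[0,\pi]$ are independent and uniform. In units of $m/2$ the
transverse momentum of the lepton is $(X,v)$, with
$X=a-\gamma\rho\cos\chi$. The condition $k<k_0$ becomes
\begin{equation}
 |v|<z,\qquad |X|<w\equiv\sqrt{z^2-v^2}.
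\end{equation}

Fix $|v|<z$ and let $\Delta(a)$ be the length of the allowed interval
in $\chi$. The smallest value of $X$ is $a-\gamma\rho$. It increases
with $a$, starting from $-\rho<-w$, and equals $-w$ at a unique
$a=a_*$. For $|a|<a_*$,
\begin{equation}
 \Delta(a)=\int_{-w}^{w}
 \frac{dX}{\sqrt{\rho^2-X^2+2aX-v^2a^2}} .
\end{equation}
The radicand is positive and concave in $a$, so the integrand is convex
in $a$. Since $\Delta$ is also even, it is non-decreasing on $[0,a_*]$.
For $a\ge a_*$ the interval is $0\le\chi<\Delta$ with
$\rho\cos\Delta=(a-w)/\gamma$, until it becomes empty. The right-hand
side increases with $a$, so $\Delta$ decreases. The maximum is
therefore at $a_*$.

At that point $\gamma\rho=a_*+w$, which gives
\begin{equation}
 \tan^2\frac{\Delta}{2}=\frac{w}{a_*},\qquad
 v^2a_*^2+2wa_*=1-z^2 .
\end{equation}
The second relation implies $wa_*\le1/2$. Multiplying it by $w/a_*$, we
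find
\begin{equation}
 (1-z^2)\tan^2\frac{\Delta}{2}=v^2\,wa_*+2w^2\le2z^2 .
\end{equation}
The condition $|v|<z$ has probability $z$, and the condition on $\chi$
has probability $\Delta/\pi$. This proves Eq.~\eqref{eq:F}.

We also have $\sin(\Delta/2)\le\sqrt2\,z$ and
$\Delta\le\pi\sin(\Delta/2)$. Hence
\begin{equation}
 \Pr(k<k_0)\le\sqrt2\,z^2 ,
 \label{eq:Fsimple}
\end{equation}
which holds trivially for $z\ge1$ as well. In what follows,
$m>600$~GeV and $F$ stands for $F(600~{\rm GeV}/m)$.

\subsection{Per-arm probabilities}

By Eq.~\eqref{eq:F}, the efficiency for a direct muon and the square of
that efficiency have averages over the decay angles of at most
\begin{align}
 u&=\epsilon_H+(\epsilon_M-\epsilon_H)F,\\
 u_2&=\epsilon_H^2+(\epsilon_M^2-\epsilon_H^2)F .
\end{align}
The leptonic $\tau$ branching fractions are $b_e=0.178$ and
$b_\mu=0.174$~\cite{PDG}, with sum $b_\ell=0.352$. A $\tau$ of any
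momentum therefore gives a kept lepton with probability at most
\begin{equation}
 t=b_e\epsilon_e+b_\mu\epsilon_M=0.322 .
\end{equation}

The probability that an arm gives two kept leptons is then at most
\begin{align}
 A_2={}&\Br_{ee}\epsilon_e^2+\Br_{e\mu}\epsilon_eu+\Br_{\mu\mu}u_2
 \nonumber\\
 &+(\Br_{e\tau}\epsilon_e+\Br_{\mu\tau}u)\,t+\Br_{\tau\tau}t^2 .
 \label{eq:A2}
\end{align}
The momenta of the two leptons are correlated, but this matters only in
the $\mu\mu$ term. There we bounded the product of the two efficiencies
by the mean of their squares.

In the same way, with $\bar x\equiv1-x$, the probability of at least
one kept lepton is at most $A_1$, where
\begin{align}
 1-A_1={}&\Br_{ee}\bar\epsilon_e^{\,2}
 +(\Br_{e\mu}\bar\epsilon_e+\Br_{\mu\mu}\bar\epsilon_M)\,\bar u
 \nonumber\\
 &+(\Br_{e\tau}\bar\epsilon_e+\Br_{\mu\tau}\bar u)\,\bar t
 +\Br_{\tau\tau}\bar t^{\,2}.
\end{align}
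Both bounds hold mode by mode and at every scalar momentum, and
$A_1\ge A_2$. For Eqs.~\eqref{eq:br} and \eqref{eq:eff},
\begin{align}
 A_2&=0.4605+0.0738\,F,\\
 A_1&=0.8792+0.0212\,F .
\end{align}

\subsection{Ceilings for the three signal regions}

Losing a lepton can increase $P_2$ or $P_3$, which is the obstacle
noted in Ref.~\cite{GNS}. It cannot increase the probability of having
\emph{at least} a given number of leptons. We therefore bound
cumulative sums. For any production mechanism and any leptonic
branching ratios,
\begin{align}
 \Pt&\le A_2^2, \label{eq:c4}\\
 P_3+P_4&\le 2A_1A_2-A_2^2, \label{eq:c3}\\
 P_2+P_3+P_4&\le 2A_2-A_2^2 . \label{eq:c2}
\end{align}

To derive these, fix both scalar momenta. Let $p,p'\le A_2$ be the
probabilities of two kept leptons in the two arms, and $r,r'\le A_1$
those of at least one.

Four leptons occur with probability $pp'\le A_2^2$. At least three
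occur with probability
$pr'+p'r-pp'\le A_1(p+p')-pp'$. The last expression increases with $p$
and $p'$, because $A_1\ge A_2$. Each of the three regions requires a
same-sign pair, and so at least one complete arm. This has probability
$1-(1-p)(1-p')\le2A_2-A_2^2$.

The bounds do not depend on the scalar momenta, so they survive the
average over production. In particular, they are unaffected by parton
distributions and QCD radiation.

Setting $F=1$ in Eq.~\eqref{eq:c4} gives $0.285$, the ceiling of
Ref.~\cite{GNS}. Our ceiling is strictly lower for all $m>600$~GeV.
Setting all efficiencies to one recovers the truth-level fraction of
Ref.~\cite{GNS},
\begin{equation}
 P_4^{\rm truth}=\left[\tfrac16(3+2b_\ell+b_\ell^2)\right]^2=0.407 .
 \label{eq:truth}
\end{equation}

\begin{table}[t]
\caption{Efficiency ceilings for Eqs.~\eqref{eq:br} and \eqref{eq:eff}.
The ATLAS sums combine the final SR4L cutflow entry with the lower ends
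of the ranges quoted for SR2L and SR3L.}
\label{tab:ceil}
\centering
\begin{tabular}{lcccc}
\toprule
$m$ [GeV] & 700 & 900 & 1100 & 1300\\
\midrule
$F$   & 0.638 & 0.383 & 0.258 & 0.186\\
$A_2$ & 0.508 & 0.489 & 0.480 & 0.474\\
$A_1$ & 0.893 & 0.887 & 0.885 & 0.883\\
$\lambda_-$, Eq.~\eqref{eq:lam} & 0.158 & 0.129 & 0.109 & 0.094\\
\midrule
\multicolumn{5}{l}{$\Pt$}\\
\quad ATLAS & 0.46 & 0.45 & 0.45 & 0.43\\
\quad Ceiling of Ref.~\cite{GNS} & 0.285 & 0.285 & 0.285 & 0.285\\
\quad Ceiling, Eq.~\eqref{eq:c4} & 0.258 & 0.239 & 0.230 & 0.225\\
\quad Ceiling, Eq.~\eqref{eq:c4DY} & 0.242 & 0.227 & 0.220 & 0.216\\
\quad Simulation~\cite{GNS} & 0.17 & 0.16 & 0.17 & 0.17\\
\midrule
\multicolumn{5}{l}{$P_3+P_4$}\\
\quad ATLAS, lower end & 0.71 & 0.69 & 0.68 & 0.67\\
\quad Ceiling, Eq.~\eqref{eq:c3} & 0.65 & 0.63 & 0.62 & 0.61\\
\midrule
\multicolumn{5}{l}{$P_2+P_3+P_4$}\\
\quad ATLAS, lower end & 0.81 & 0.79 & 0.78 & 0.77\\
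\quad Ceiling, Eq.~\eqref{eq:c2} & 0.76 & 0.74 & 0.73 & 0.72\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with the ATLAS efficiencies}

At $m=700$, $900$, $1100$ and $1300$~GeV, the cutflow lists the
following numbers of produced events, of events with four tight
leptons, and of events in SR4L:
\begin{align}
 N&=68,\ 16,\ 4.2,\ 1.2,\nonumber\\
 N^{\rm tight}&=31,\ 7.2,\ 1.9,\ 0.52,\label{eq:cutflow}\\
 N^{\rm SR}&=28,\ 6.3,\ 1.6,\ 0.45 .\nonumber
\end{align}
Table~\ref{tab:ceil} shows that $N^{\rm tight}/N$ exceeds
Eq.~\eqref{eq:c4} by a factor of $1.8$ to $2.0$. The simulation of
Ref.~\cite{GNS} respects the ceiling.

Section~4.2.1 of Ref.~\cite{ATLAS} quotes efficiencies of
$10$--$20\%$ in SR2L and typical values of $30$--$40\%$ in SR3L and
SR4L. If these are fractions of produced pairs, as the SR4L value is,
then even the lower ends for SR2L and SR3L violate Eqs.~\eqref{eq:c3}
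and \eqref{eq:c2} when added to $N^{\rm SR}/N$. Moving events between
regions therefore cannot remove the excess. The quoted ranges are
approximate, and this comparison does not show that $P_2$ or $P_3$ is
too large on its own.

\subsection{Can misidentification or larger efficiencies remove the
conflict?}
\label{sec:fake}

Suppose that a hadronic $\tau$ passes as a light lepton with
probability at most $f$. The derivation then goes through with
$t\to t+(1-b_\ell)f$, which includes events with several fakes. At
$1100$~GeV we have $6A_2=2.220+1.719\,t+t^2$. Reaching $\Pt=0.45$
requires $t\ge0.735$, or $f>0.63$. Realistic rates are at the percent
level or below~\cite{GNS}. Extra leptons of any other origin, present
in a fraction $\delta$ of events, raise each ceiling by at most
$\delta$.

Equations~\eqref{eq:c4} and \eqref{eq:c3} make no use of lepton
charges. If a two-lepton event has a wrong charge with probability at
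most $\phi$, Eq.~\eqref{eq:c2} rises by at most $(1-A_2)^2\phi$. This
is below $0.03$ in Table~\ref{tab:ceil} even for $\phi=0.1$.

The values $0.88$ and $0.95$ are not guaranteed maxima. ATLAS quotes
the first at $100$~GeV and the second as a lower bound. We therefore
also consider the generous inputs
\begin{equation}
 \epsilon_e=0.95,\qquad\epsilon_M=1,\qquad\epsilon_H=0.80 .
 \label{eq:generous}
\end{equation}
The ceiling of Ref.~\cite{GNS} then rises to $0.37$.
Equation~\eqref{eq:c4} gives $0.32$ at $700$~GeV and $0.28$ at
$1050$~GeV, so the four-lepton conflict remains large. The two
cumulative comparisons become inconclusive with these inputs.

\section{Drell--Yan kinematics and the ATLAS signal sample}
\label{sec:DY}

\subsection{Transverse momentum from the total cross section}

Leptons from $\tau$ decays often fail the $40$~GeV threshold. To bound
this loss from below we need information on the transverse momentum
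$Q$ of the scalars. At leading order $Q$ is the same for both, and its
distribution follows from the total cross section.

Let $E=\sqrt{\hat s}/2$, and let the factorisation scale depend only on
$\hat s$. Scalar pairs are produced in a $p$ wave, so
\begin{equation}
 d\sigma=W(E)\,dE\,(E^2-m^2)^{3/2}\,
 \tfrac34\sin^2\theta\,d\cos\theta .
\end{equation}
The function $W\ge0$ contains the couplings, propagators and parton
luminosities, and it does not depend on $m$. The total cross section is
$\Sigma(m^2)$, where
\begin{equation}
 \Sigma(y)=\int_{E^2>y}dE\,W(E)\,(E^2-y)^{3/2}.
\end{equation}
We change variables to $Q^2=(E^2-m^2)\sin^2\theta$ and add the two
signs of $\cos\theta$. With $m_T^2=m^2+Q^2$, this gives
\begin{equation}
 \frac{d\sigma}{dQ^2}
 =\frac{3Q^2}{4}\int_{E>m_T}\frac{W(E)\,dE}{\sqrt{E^2-m_T^2}}
 =Q^2\,\Sigma''(m_T^2).
 \label{eq:identity}
\end{equation}

Two integrations by parts now yield
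\begin{equation}
 \av{m_T}=m+\int_{m^2}^\infty dy\,
 \frac{3y+m^2}{4y^{3/2}}\,\frac{\Sigma(y)}{\Sigma(m^2)} .
\end{equation}
The yields $N$ in Eq.~\eqref{eq:cutflow} fall as $m^{-5.8}$, $m^{-6.7}$
and $m^{-7.5}$ in successive intervals. In this section we take as an
input the weaker property that the leading-order cross section falls at
least as fast as $m^{-5}$ above $700$~GeV. Then
\begin{equation}
 \av{m_T}\le m\left(1+\tfrac38+\tfrac1{12}\right)=\tfrac{35}{24}\,m .
 \label{eq:mT}
\end{equation}

\subsection{Loss of soft leptons from $\tau$ decays}

Consider the frame in which the scalar has no longitudinal momentum,
and put $d=m_T-Q\sin\vartheta\cos\varphi$. A decay lepton with polar
angles $(\vartheta,\varphi)$ has energy $m^2/2d$, and its angular
distribution is $m^2d\Omega/4\pi d^2$. At fixed $Q$, therefore,
\begin{align}
 \av{1/k}_Q&=\int\frac{d\vartheta\,d\varphi}{2\pi d}
 =\int_0^\pi\frac{d\vartheta}{\sqrt{m_T^2-Q^2\sin^2\vartheta}}
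 \nonumber\\
 &=\frac{\pi}{{\rm AGM}(m,m_T)} ,
\end{align}
by Gauss's formula for the arithmetic-geometric mean. This mean lies
between $m$ and $(m+m_T)/2$. Jensen's inequality and Eq.~\eqref{eq:mT}
then give
\begin{equation}
 \frac{48\pi}{59\,m}\le\av{1/k}\le\frac{\pi}{m}.
 \label{eq:invk}
\end{equation}

In the collinear limit, the lepton from a $\tau$ decay carries a
fraction $x$ of the $\tau$ momentum. For the $\tau$ helicities produced
by $\HppL$ and $\HppR$, the cumulative distributions of $x$
are~\cite{BHM,STY}
\begin{equation}
 G_L(x)=\tfrac13(4x-x^4),\qquad G_R(x)=2x-2x^3+x^4,
\end{equation}
and both equal one for $x\ge1$. Since
$G_R-G_L=\tfrac23x(1-x)^2(1+2x)\ge0$ on $[0,1]$, a lower bound on the
loss for $\HppL$ also holds for $\HppR$.

Let $k_c=40$~GeV and $\lambda(Q)=\av{G_L(k_c/k)}_Q$. Write
$G_L(x)=\tfrac43x-h(x)$, where $h(0)=0$ and
$h'(x)=\tfrac43\min(x^3,1)$. Equation~\eqref{eq:Fsimple} gives
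\begin{align}
 \av{h(k_c/k)}&=\int_0^\infty dx\,h'(x)\Pr(k<k_c/x)\nonumber\\
 &\le2\sqrt2\,(2k_c/m)^2 .
\end{align}
Together with Eq.~\eqref{eq:invk}, this implies
\begin{equation}
 \av\lambda\ge\lambda_-\equiv\frac{136.3~{\rm GeV}}{m}
 -2\sqrt2\left(\frac{80~{\rm GeV}}{m}\right)^2 .
 \label{eq:lam}
\end{equation}

In each $\tau$ mode of Eq.~\eqref{eq:A2}, we may replace one factor of
$t$ by $t\,[1-G_L(k_c/k)]$ before averaging over the decay angles. The
bound on the efficiency of a partner muon is never below $\epsilon_H$.
An arm therefore gives two kept leptons with probability at most
$A_2-D\lambda(Q)$, where
\begin{equation}
 D=(\Br_{e\tau}\epsilon_e+\Br_{\mu\tau}\epsilon_H)\,t
 +\Br_{\tau\tau}t^2 .
\end{equation}
For the benchmark, $D=0.1074$. We square the per-arm bound, use
$\lambda^2\le\lambda$ and average over $Q$ to obtain
\begin{equation}
 \Pt\le A_2^2-(2A_2-D)\,D\,\lambda_- .
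 \label{eq:c4DY}
\end{equation}
This is $0.220$ at $1100$~GeV (Table~\ref{tab:ceil}). It closes more
than half of the gap between the earlier ceiling and the simulated
efficiency at that mass.

\subsection{Composition of the ATLAS sample}
\label{sec:mix}

ATLAS generated two sets of signal samples, one with decays to light
leptons only and one with at least one $\tau$~\cite{ATLAS}. Under
Eq.~\eqref{eq:br} their weights should be $1/4$ and $3/4$. Suppose only
that each cutflow efficiency is some weighted average of the two,
\begin{equation}
 P^{\rm ATLAS}=\omega P^{(\ell)}+(1-\omega)P^{(\tau)},
 \qquad0\le\omega\le1 .
 \label{eq:mix}
\end{equation}
This hypothesis has two consequences.

First, the weight $\omega$ is large. Let
$A_\ell=(\epsilon_e^2+\epsilon_eu+u_2)/3$. Since Eq.~\eqref{eq:c4}
holds for each pair of decay modes, the four-tight-lepton fractions at
$1100$~GeV obey
\begin{align}
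 P^{(\ell)}&\le A_\ell^2=0.548,\\
 P^{(\tau)}&\le\tfrac43\left(A_2^2-\tfrac14A_\ell^2\right)=0.124 .
\end{align}
Allowing for rounding, the cutflow has
$P^{\rm ATLAS}\ge1.85/4.25=0.435$. Hence
\begin{equation}
 \omega\ge\frac{0.435-0.124}{0.548-0.124}=0.73 .
\end{equation}

Second, the true efficiency is bounded from below. For any detector,
Eq.~\eqref{eq:truth} gives
$P_4^{(\tau)}\le\tfrac43(0.407-\tfrac14)=0.21$. This is less than
$N^{\rm SR}/N$, so Eq.~\eqref{eq:mix} forces
$P_4^{(\ell)}\ge N^{\rm SR}/N$ whatever the value of $\omega$. With the
correct weights,
\begin{equation}
 P_4\ge\tfrac14P_4^{(\ell)}\ge\frac{N^{\rm SR}}{4N}.
 \label{eq:lower}
\end{equation}
This bound relies on the full ATLAS detector simulation and does not
use Eq.~\eqref{eq:eff}.

We can test the case $\omega=1$ with an estimate, which is not a bound.
Take a common flat efficiency above $k_c$ and work to first order in
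$k_c/m$. The effect of the threshold is then
$b_\ell\to b_\ell(1-\lambda_1)$ in Eq.~\eqref{eq:truth}, with
$\lambda_1=\tfrac43k_c\av{1/k}$ for $\HppL$. The ratio of the benchmark
efficiency to the light-lepton efficiency is
\begin{equation}
 R\simeq0.407-0.202\,\lambda_1 .
 \label{eq:R}
\end{equation}
For $\HppR$, $\lambda_1$ is larger by a factor $3/2$.

Equation~\eqref{eq:R} quantifies the threshold effect described
qualitatively in Ref.~\cite{GNS}. It agrees, with no fitted parameter,
with the ratio of their simulated yield to the ATLAS yield
(Table~\ref{tab:R}). A sample containing all four-light-lepton events,
including those from $\tau$ decays, would instead give $0.407$ at every
mass. The comparison favours $\omega=1$. It cannot establish it,
because the two yields come from different detector simulations.

\begin{table}[t]
\caption{The estimate of Eq.~\eqref{eq:R} over the range of
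Eq.~\eqref{eq:invk}, and the ratio of the four-tight-lepton yields of
Ref.~\cite{GNS} and ATLAS. The ranges in the last column reflect the
rounding of the yields.}
\label{tab:R}
\centering
\begin{tabular}{cccc}
\toprule
$m$ [GeV] & $R$ & Yields & Ratio\\
\midrule
700  & 0.359--0.368 & 11.4/31   & 0.360--0.375\\
900  & 0.369--0.376 & 2.6/7.2   & 0.352--0.371\\
1100 & 0.376--0.382 & 0.72/1.9  & 0.367--0.392\\
1300 & 0.381--0.386 & 0.20/0.52 & 0.371--0.398\\
\bottomrule
\end{tabular}
\end{table}

\section{Revised mass limits}
\label{sec:limits}

\subsection{The smallest signal that can be excluded}

Consider Poisson bins with backgrounds $B_i$ and signals $S_i\ge0$, and
let $S=\sum_iS_i$. For every outcome $\{n_i\}$,
\begin{equation}
 \frac{\Pr_{S+B}(\{n_i\})}{\Pr_B(\{n_i\})}
 =e^{-S}\prod_i\left(1+\frac{S_i}{B_i}\right)^{n_i}\ge e^{-S}.
 \label{eq:LR}
\end{equation}
Summing over the tail of any test statistic gives
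$CL_{s+b}\ge e^{-S}CL_b$. This remains true after averaging over
background uncertainties that have the same distribution under both
hypotheses. An independent uncertainty on the signal replaces $e^{-S}$
by $\av{e^{-S}}\ge e^{-\av S}$. We call such tests exact. For them,
exclusion at $95\%$~CL requires
\begin{equation}
 S\ge\ln20=3.00 .
 \label{eq:floor}
\end{equation}
This is the standard floor~\cite{Zech,Read}. A single bin with no
observed event attains it for any background.

ATLAS used pseudo-experiments~\cite{ATLAS}, but it is useful to have a
floor for the asymptotic formulae as well. Let $q$ be the statistic
$\tilde q_\mu$ of Ref.~\cite{CCGV} at $\mu=1$, and let $q_A$ be its
background-only Asimov value. As in Eq.~\eqref{eq:LR}, the likelihood
obeys $L(1)\ge e^{-S}L(\mu)$ for $0\le\mu\le1$ and for all values of
the background nuisance parameters. Hence $q,q_A\le2S$.

Let $T$ be the upper tail of the standard normal distribution. For
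$q\le q_A$ the asymptotic result is
$CL_s=T(\sqrt q)/T(\sqrt q-\sqrt{q_A})$. This decreases with $q$,
because $T$ is log-concave, so it is at least $2T(\sqrt{q_A})$.

For $q>q_A$ the result is $CL_s=T(\sqrt{c^2+q})/T(c)$, where
$c=(q-q_A)/(2\sqrt{q_A})$. The $\chi_1^2$ distribution has a decreasing
hazard rate, so
$\Pr(\chi_1^2>c^2+q)\ge\Pr(\chi_1^2>c^2)\Pr(\chi_1^2>q)$. It follows
that $CL_s\ge2T(\sqrt q)$.

In both cases $CL_s\ge2T(\sqrt{2S})$, and asymptotic exclusion requires
\begin{equation}
 S\ge\tfrac12(1.96)^2=1.92 .
 \label{eq:floorA}
\end{equation}

\subsection{The published four-lepton limit}

The ATLAS samples contain both $\HppL$ and $\HppR$~\cite{ATLAS}, and we
identify $N$ with the LRSM yield. As a check, it corresponds to
$0.037$~fb at the ATLAS expected limit of $1065$~GeV, in agreement with
the expected cross-section limit of about $0.04$~fb~\cite{GNS}.

The cross section steepens with mass, so $\ln N$ is concave in $\ln m$.
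Extrapolating back from $1100$ and $1300$~GeV, with the least
favourable rounding, we obtain
\begin{equation}
 N(1050~{\rm GeV})\le4.25\left(\frac{4.25}{1.15}\right)^{0.2785}
 <6.12 .
\end{equation}
An exclusion at $1050$~GeV from SR4L alone therefore needs
\begin{equation}
 P_4>0.48\ \text{(exact)},\qquad P_4>0.31\ \text{(asymptotic)} .
 \label{eq:need}
\end{equation}

The first value exceeds $P_4^{\rm truth}=0.407$. Under
Eq.~\eqref{eq:br}, the published limit cannot be an exact $CL_s$ limit
even for a perfect detector. The second value exceeds our ceiling,
which is $0.23$ at this mass, or $0.28$ with the generous inputs of
Eq.~\eqref{eq:generous}. With those inputs the earlier ceiling of
$0.37$ would not have been sufficient.

This argument uses only the number of produced events. It would stand
even if the selection rows of the auxiliary table had been mislabelled
and never used in the fit.

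It also reveals a second discrepancy. Interpolating $N^{\rm SR}$ gives
about $2.2$ events at $1050$~GeV, which lies between the floors of
Eqs.~\eqref{eq:floor} and \eqref{eq:floorA}. Even the uncorrected
cutflow is thus too small to support the published four-lepton limit in
an exact test.

\subsection{Two-sided bounds on the four-lepton limit}

Solving $NA_2^2=\ln20$ gives the highest mass that SR4L can exclude in
an exact test, for any background and any count. This ceiling applies
to both observed and expected limits.

ATLAS observed no event in SR4L~\cite{ATLAS}. Neglecting the signal
uncertainty, $CL_s=e^{-S}$, so every mass with $S\ge\ln20$ is excluded.
Under Eq.~\eqref{eq:mix}, the bound of Eq.~\eqref{eq:lower} guarantees
exclusion wherever $N^{\rm SR}\ge4\ln20$.

Table~\ref{tab:mass} gives the results. We interpolate
Eq.~\eqref{eq:cutflow} by power laws, and we assign $70\%$ of the yield
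to $\HppL$ and $30\%$ to $\HppR$, following
$\sigma_L/\sigma_R\simeq2.3$~\cite{ATLAS36}. Rounding and interpolation
affect the yields by up to about $6\%$ and the masses by about
$10$~GeV. For the LRSM, the observed four-lepton limit satisfies
\begin{equation}
 810~{\rm GeV}\le m_{\rm lim}^{4\ell}\le930~{\rm GeV}.
 \label{eq:bracket}
\end{equation}

If $\omega=1$, the yield $S=R\,N^{\rm SR}$ places the limit near
$860$~GeV. This estimate ignores the impact-parameter cuts, which
remove additional leptons from $\tau$ decays. Both ends of
Eq.~\eqref{eq:bracket} allow for such losses.

\begin{table}[t]
\caption{Mass limits in GeV at $95\%$~CL from SR4L alone, for equal
branching ratios. The last two rows assume Eq.~\eqref{eq:mix}, and the
estimate also assumes $\omega=1$. Starred entries are extrapolated
below the lowest tabulated mass.}
\label{tab:mass}
\centering
\begin{tabular}{lccc}
\toprule
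 & LRSM & $\HppL$ & Zee--Babu\\
\midrule
Published~\cite{ATLAS} & 1050 & -- & 880\\
\midrule
Ceiling, perfect detector & 1010 & 960 & 840\\
Ceiling, $P_4\le0.285$ & 960 & 910 & 790\\
Ceiling, Eq.~\eqref{eq:c4} & 930 & 880 & 770\\
\midrule
Estimate, Eq.~\eqref{eq:R} & 860 & 810 & $690^*$\\
Lower bound, Eq.~\eqref{eq:lower} & 810 & 760 & $660^*$\\
\bottomrule
\end{tabular}
\end{table}

The same reasoning applies to a scalar with
$\Br_{ee}=\Br_{e\mu}=\Br_{\mu\mu}=1/3$, for which Eq.~\eqref{eq:mix}
gives $P_4\ge N^{\rm SR}/N$. The observed limits are then at least
$1000$~GeV in the LRSM, $950$~GeV for $\HppL$ and $830$~GeV for
$\HppR$. The last two exceed the light-lepton limits of
Ref.~\cite{ATLAS36}.

These results concern SR4L alone. For all regions together,
Eq.~\eqref{eq:c2} allows about $3.5$ signal events at $1080$~GeV. The
floor of Eq.~\eqref{eq:floor} therefore does not by itself rule out the
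combined ATLAS limit. Revising that limit requires the SR2L and SR3L
backgrounds, and the simulated values of Refs.~\cite{GNS,GST} remain
the available estimates.

\section{Conclusions and outlook}
\label{sec:concl}

We have lowered the ceiling on the four-lepton efficiency of the ATLAS
doubly charged Higgs search from $0.29$ to $0.22$--$0.24$ for
Drell--Yan production between $700$ and $1300$~GeV. A slightly weaker
form holds for any production mechanism. That form extends to
cumulative sums over the three signal regions, and both forms apply to
arbitrary leptonic branching ratios.

The inconsistency found in Ref.~\cite{GNS} reaches the published
four-lepton limits. Under the stated branching ratios, an exact $CL_s$
test could not give $1050$ or $880$~GeV even with a perfect detector.
With the lepton efficiencies of Eq.~\eqref{eq:eff}, these limits are
too high by at least about $120$ and $110$~GeV. If the cutflow is a
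weighted average of the two ATLAS signal samples, it is dominated by
the sample without $\tau$ leptons, and the observed LRSM limit from
this channel lies between $810$ and $930$~GeV.

Separate cutflows for the two samples would test this hypothesis and
reduce the interval to a single value. Equations~\eqref{eq:F} and
\eqref{eq:identity} are not specific to this search, and can be used to
check the efficiencies of other searches for pair-produced scalars.

\end{document}
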